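\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hm}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp Elliptic Regularity in Barron Spaces]{Sharp Elliptic Regularity in Barron Spaces on Convex Polytopes and Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Barron norm which is needed to approximate a harmonic function with Barron boundary values to accuracy $\varepsilon$. On every bounded convex polytope in dimension $d\geq2$, it is of order $|\log\varepsilon|$, for errors in Lebesgue norms and in Sobolev norms with up to two derivatives. On every bounded smooth domain, the norm needed for uniform approximation is of order $|\log\varepsilon|$ if $d=2$, but of order $\varepsilon^{-(d-2)/2}$ if $d\geq 3$. In all cases, a single neuron attains the lower bound. Logarithmic upper bounds were previously known for half-spaces and planar rectangles. We also show that on convex polytopes, harmonic extension preserves Barron's original Fourier-analytic class without any loss.
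\end{abstract}

\maketitle

\section{Introduction}

Neural PDE solvers such as the Deep Ritz method \cite{EY} and physics-informed neural networks \cite{RPK} ask one network to satisfy both a differential equation and a boundary condition. For ReLU networks with one hidden layer, the size of the weights is measured by the norm of the {\em Barron space} $\B$, whose definition is recalled in Section \ref{section review}. We consider the model problem
\begin{equation}\label{eq poisson}
\left\{\begin{array}{rll}\Delta u &= \Delta U&\text{in }\Omega\\ u&=g&\text{on }\partial\Omega\end{array}\right.\qquad\text{with }U,g\in\B.
\end{equation}
Its weak solution is $u^*=U+\Hm(g-U)$, where $\Hm$ denotes harmonic extension from $\partial\Omega$ to $\Omega$.

Wojtowytsch \cite[Theorem 1]{W26} showed that on a rectangle in $\R^2$, the solution need not be a Barron function, but lies within distance $\eps$ of Barron functions of norm $O(|\log\eps|)$. The same holds locally on half-spaces. The proof uses an explicit solution and mirror charges, and it leaves open whether the logarithm is optimal and what happens on other domains, even on a parallelogram or a three-dimensional cube.

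We answer these questions for convex polytopes and for smooth domains. Throughout, constants hidden in $\lesssim$ may depend on $\Omega$, and hence on $d$, but not on $U,g,p,q$ or $\eps$. By $\A$ we denote the first order spectral Barron space, which consists of the Fourier transforms of measures with finite first moment.

\begin{theorem}[Convex polytopes]\label{theorem main}
Let $d\geq2$ and let $\Omega\subseteq\R^d$ be a bounded open convex polytope. Let $U,g\in\B$ and $M=\|g-U\|_\B$. The following holds for all $q\in[1,\infty)$ and $p\in[1,2)$.
\begin{enumerate}
\item The harmonic part of the solution satisfies $\|u^*-U\|_{L^\infty(\Omega)}\lesssim M$ and
\[
\|\nabla(u^*-U)\|_{L^q(\Omega)}+\|\nabla(u^*-U)\|_{L^q(\partial\Omega)}\lesssim Mq,\qquad \|D^2(u^*-U)\|_{L^p(\Omega)}\lesssim M(2-p)^{-1/p}.
\]
\item For every $\eps\in(0,1/2)$ there are $u_\eps,\tilde u_\eps\in\B$, independent of $p$ and $q$, such that
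\[
u_\eps=g\text{ on }\partial\Omega,\qquad \Delta\tilde u_\eps=\Delta U\text{ in }\Omega,\qquad \|D^2(\tilde u_\eps-U)\|_{L^2(\Omega)}\lesssim M\sqrt{|\log\eps|},
\]
and such that both $v=u_\eps$ and $v=\tilde u_\eps$ satisfy
\begin{align*}
\|v-U\|_\B&\lesssim M\,|\log\eps|\\
\|v-u^*\|_{L^\infty(\Omega)}&\lesssim M\,\eps\\
\|\nabla(v-u^*)\|_{L^q(\Omega)}+\|\nabla(v-u^*)\|_{L^q(\partial\Omega)}&\lesssim M\,q\,\eps^{2/q}\\
\|D^2(v-u^*)\|_{L^p(\Omega)}&\lesssim M\,(2-p)^{-1/p}\,\eps^{\frac{2-p}p}.
\end{align*}
\item The logarithm is optimal. For $U=0$ and a suitable single neuron $g$, the solution is neither in $W^{1,\infty}(\Omega)$ nor in $H^2(\Omega)$, and for $\eps\in(0,1/2)$ every Lipschitz function $v$ satisfies
\[
\|v-u^*\|_{L^1(\Omega)}\leq\eps\qquad\Rightarrow\qquad \Lip(v)\geq\frac{|\log\eps|}{3\pi}-C(\Omega).
\]
The same lower bound holds for $\|v\|_\B\geq\Lip(v)$.
\item There is no loss for spectral Barron data, and smooth data give Barron solutions. Namely, there is $N=N(\Omega)$ such that for all $F\in\A$ and all $F\in C^\infty_c(\R^d)$, respectively,
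\[
\|\Hm F\|_{\A(\Omega)}\lesssim\|F\|_\A\qquad\text{and}\qquad\|\Hm F\|_{\B(\Omega)}\lesssim\|F\|_{C^N}.
\]
\end{enumerate}
\end{theorem}

On a rectangle, the first two points imply the estimates of \cite[Theorem 1]{W26} up to constants, with the bounds on Hessians read for the harmonic parts. No condition is imposed on the angles of $\Omega$ or on the number of facets which meet at a vertex. Since the third point only involves the Lipschitz constant, it also applies to deeper networks.

One might expect a smooth boundary to be at least as favorable as one with corners. In dimension $d\geq3$ the opposite is true. Set
\[
\omega_2(\eps)=|\log\eps|,\qquad \omega_d(\eps)=\eps^{-\frac{d-2}2}\quad\text{for }d\geq3.
\]

\begin{theorem}[Smooth domains]\label{theorem smooth}
Let $d\geq2$ and let $\Omega\subseteq\R^d$ be a bounded domain with $C^\infty$-boundary.
\begin{enumerate}
\item Let $U,g\in\B$, $M=\|g-U\|_\B$ and $\eps\in(0,1/2)$. There are $u_\eps,\tilde u_\eps\in\B$ with $u_\eps=g$ on $\partial\Omega$ and $\Delta\tilde u_\eps=\Delta U$ in $\Omega$ such that both $v=u_\eps$ and $v=\tilde u_\eps$ satisfy
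\[
\|v-U\|_\B\lesssim M\,\omega_d(\eps),\qquad\|v-u^*\|_{L^\infty(\Omega)}\lesssim M\,\eps.
\]
\item For $U=0$, a suitable single neuron $g$ and all sufficiently small $\eps$, every $v\in\B$ with $\|v-u^*\|_{L^\infty(\Omega)}\leq\eps$ satisfies $\|v\|_\B\gtrsim\omega_d(\eps)$.
\end{enumerate}
\end{theorem}

The main obstacle in both proofs is that $\B$ is not preserved by smooth cut-off functions or by curved changes of variables, as emphasized in \cite{W26}. We therefore localize in the algebra $\A$ and return to $\B$ by averaging over dilations. On a polytope, mirror charges are replaced by inclusion--exclusion over the supporting half-spaces. From \cite{W26} we use the explicit half-plane solution and the reduction to single neurons. We do not use its higher order regularity on rectangles, which requires compatibility at the corners: on a square, $\Hm(x_1^2)$ is not $C^2$ up to the boundary.

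The closest predecessors of Theorem \ref{theorem main} are \cite{W26} and the half-plane results for powers of ReLU in \cite{VW}. Approximation with exact Barron boundary values on general domains, without norm bounds, is proved in \cite{RW}. E and Wojtowytsch \cite{EW} observed that the harmonic extension of a neuron to a ball can fail to be a Barron function. Theorem \ref{theorem smooth} quantifies this failure on every smooth domain. Its lower bound is related in spirit to the rigidity of radial Barron functions \cite{W22} and to depth separation \cite{ES}. Regularity and approximation in spectral Barron spaces have been studied on $\R^d$ \cite{CLLZ,CHYZ} and on cubes with homogeneous boundary conditions, using sine and cosine expansions \cite{LLW,CH}. A functional analytic framework on bounded domains is developed in \cite{CLT}.

Section \ref{section review} collects background and two elementary reductions. Theorems \ref{theorem main} and \ref{theorem smooth} are proved in Sections \ref{section polytopes} and \ref{section smooth} and discussed in Section \ref{section discussion}. Two local elliptic estimates are proved in the appendix.

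\section{Review of related works and concepts}\label{section review}

We fix $R\geq1$ with $\overline\Omega\subseteq B_R$. Replacing $g$ by $g-U$, we assume from now on that $U=0$.

\subsection{Harmonic functions and regularity theory}

We freely use the maximum principle and the interior and boundary Schauder estimates \cite{GT}. A {\em polyhedron} is a non-empty intersection of finitely many open half-spaces, possibly $\R^d$ itself. On a polyhedron other than $\R^d$, bounded continuous boundary values have a unique bounded harmonic extension, by Perron's method and the Phragm\'en--Lindel\"of principle. It is given by integration against harmonic measure. By uniqueness, it commutes with all translations and dilations which preserve the polyhedron.

On a bounded convex domain, the second derivatives of the Dirichlet Green operator are bounded on $L^p$ for $1<p\leq2$ \cite{Ad,Fr}. By interpolation the bound is uniform for $p\in[3/2,2]$. Applying it to $F-\Hm F$, first for smooth $F$ and then by approximation, gives
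\begin{equation}\label{eq fromm}
\|D^2\Hm F\|_{L^p(\Omega)}\lesssim\|D^2F\|_{L^p(\Omega)}\qquad\text{for }F\in W^{2,p}(\Omega)\cap C(\overline\Omega),\quad p\in[3/2,2].
\end{equation}

By \cite[Section 3.1]{W26}, or by direct computation, the function
\[
P(a,s)=\frac a2+\frac1\pi\Big(a\arctan\frac as-\frac s2\log(a^2+s^2)\Big)
\]
is harmonic for $s>0$ and has boundary values $\sigma(a)=\max\{a,0\}$. It satisfies
\begin{equation}\label{eq P}
\pi\,\partial_sP=-1-\tfrac12\log(a^2+s^2),\qquad P(\lambda a,\lambda s)=\lambda P(a,s)-\frac s\pi\,\lambda\log\lambda,
\end{equation}
and $|P(a,s)-\sigma(a)|\lesssim s(1+|\log s|)\lesssim s^{3/4}$ on bounded sets.

\subsection{Neural networks and Barron spaces}

The norms of $\B$ \cite{EMW} and $\A$ \cite{Ba} are
\begin{align*}
\|f\|_\B&=\inf\Big\{|\mu|(S^d): f(x)=\int_{S^d}\sigma(w\cdot x+b)\dd\mu(w,b)\Big\},\\
\|f\|_\A&=\inf\Big\{\int_{\R^d}(1+|\xi|)\dd|\mu|: f(x)=\int_{\R^d}e^{i\xi\cdot x}\dd\mu(\xi)\Big\}.
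\end{align*}
By the homogeneity of $\sigma$, the first is the norm used in \cite{W26}. We allow complex measures, which does not change the norm of a real function. The norms of $\B(D)$ and $\A(D)$ require the representation only for $x\in D$, and we identify a function in $\B(D)$ with an extension of comparable norm. We write $e_\xi(x)=e^{i\xi\cdot x}$ and use the following standard facts.

\begin{itemize}
\item We have $\Lip(f)\leq\|f\|_\B$, and translation by $x_0$ increases the Barron norm by a factor of at most $1+|x_0|$.
\item $\A$ is a Banach algebra which contains $C_c^{d+2}(\R^d)$. If $X$ is an affine map between Euclidean spaces, then $\|f\circ X\|_\A\leq\max\{1,|DX|\}\,\|f\|_\A$. This covers both rescaling and restriction to affine subspaces.
\item By weak compactness of the representing measures, a bounded sequence in $\B(D)$ or $\A(D)$ has a pointwise convergent subsequence, and the limit obeys the same norm bound. Applied to Riemann sums, this gives Minkowski's inequality for all parameter integrals below.
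\end{itemize}

The usual Fourier criterion for membership in $\B$ requires two moments \cite{KB}, which is too much for corner singularities. One moment suffices after averaging over dilations. Let
\[
\Phi(s)=\int_0^1(1-\lambda)\,e^{i\lambda s}\dd\lambda.
\]

\begin{lemma}\label{lemma dilation}
Let $D$ be bounded, open and convex, $x_0\in\overline D$ and $E=(x-x_0)\cdot\nabla$. The following holds with constants depending only on a radius $R$ with $D\subseteq B_R$.
\begin{enumerate}
\item For $\beta\in\R$ let $\mathcal D_\beta f(x)=\int_0^1(1-\lambda)e^{i\lambda\beta}f(x_0+\lambda(x-x_0))\dd\lambda$. Then $\|\mathcal D_\beta f\|_{\B(D)}\lesssim\|f\|_{\A(D)}$.
\item If $F\in C^2(D)$ and $F,EF,E^2F$ are bounded, then $\|F\|_{\B(D)}\lesssim\|(E+1)(E+2)F\|_{\A(D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x_0=0$. Since $\lambda^2(1-\lambda)$ vanishes at $0$ and $1$, two integrations by parts give $|\Phi''(s)|\lesssim(1+s^2)^{-1}$. With $a=R|\xi|$, Taylor's formula on $B_R$ reads
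\[
\Phi(\xi\cdot x+\beta)=\Phi(\beta-a)+\Phi'(\beta-a)\,\sigma(\xi\cdot x+a)+\int_{-a}^a\Phi''(\beta+s)\,\sigma(\xi\cdot x-s)\dd s.
\]
So $\mathcal D_\beta e_\xi=\Phi(\xi\cdot x+\beta)$ has norm $\lesssim1+|\xi|$ in $\B(B_R)$, and the first claim follows by integration in $\xi$. For the second, the function $\lambda\mapsto\lambda^2F(\lambda x)$ and its derivative vanish at $0^+$, and its second derivative is $[(E+1)(E+2)F](\lambda x)$. Hence $F=\mathcal D_0(E+1)(E+2)F$.
\end{proof}

As a special case we recover a known bound for bump functions (compare \cite{LW}):
\begin{equation}\label{eq bump}
\big\|\phi\big((\cdot-x_0)/s\big)\big\|_{\B(B_R)}\lesssim s^{-1}\|\phi\|_{C^{d+4}}\qquad\text{for }\phi\in C_c^{d+4}(B_2),\quad s\leq1,\quad x_0\in B_R.
\end{equation}

Finally, we decompose neurons dyadically, as in ridgelet analysis \cite{Ca}. Fix a radial probability density $\rho\in C_c^\infty(B_1)$ and write $g_\delta(x)=\int g(x-\delta x')\rho(x')\dd x'$. For $\delta\leq1$ we have $\|g_\delta\|_\B\leq2\|g\|_\B$ and $|g-g_\delta|\leq\delta\|g\|_\B$. {\em The letter $t$ always denotes an affine function $t(x)=w\cdot x+b$ with $|w|=1$.} If $g=\sigma(t)$, then
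\[
g_\delta-g_{2\delta}=\delta\,\psi(t/\delta),\qquad\text{where}\quad\psi(s)=\frac12\int\big(|s-x_1|-|s-2x_1|\big)\rho(x)\dd x
\]
is smooth, even and supported in $[-2,2]$. Let
\[
\mathcal N(\delta)=\sup_t\big\|\Hm[\delta\,\psi(t/\delta)]\big\|_{\B(\Omega)}.
\]
By superposition, $\|\Hm(g_\delta-g_{2\delta})\|_{\B(\Omega)}\leq\mathcal N(\delta)\|g\|_\B$ for all $g\in\B$. Moreover $\|g_\delta\|_{C^N(B_R)}\leq C_N\|g\|_\B$ for $\delta\in[1/2,1]$. Suppose that $\|\Hm F\|_{\B(\Omega)}\lesssim\|F\|_{C^N}$ for some $N$ and all $F\in C_c^\infty(\R^d)$. Then a telescoping sum gives
\begin{equation}\label{eq telescope}
\|\Hm g_\eta\|_{\B(\Omega)}\lesssim\|g\|_\B\Big(1+\sum_{j\geq0,\ 2^j\eta\leq1/2}\mathcal N(2^j\eta)\Big)\qquad\text{for }\eta\in(0,1/2).
\end{equation}

\section{Proof of Theorem \ref{theorem main}: Convex polytopes}\label{section polytopes}

Write $\Omega=\{\ell_i>0\text{ for all }i\in I\}$, with one affine function $\ell_i$ of unit gradient for each facet. We first treat smooth data near the edges and vertices of a cone. We then show that $\mathcal N(\delta)\lesssim1$ on $\Omega$. Lastly, we construct an extension of the boundary values which yields the Sobolev estimates.

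\subsection{Cones}

Let $D$ be a polyhedron and $O$ an open set. A {\em local solution in $(D,O)$} is a bounded function $v\in C(\overline D\cap O)$, together with a right hand side $f\in C^\infty(O)$, such that
\[
\Delta v=f\text{ in }D\cap O,\qquad v=0\text{ on }\partial D\cap O.
\]
We write $[v]_N=\|v\|_{L^\infty(D\cap O)}+\|f\|_{C^N(O)}$. In this subsection, constants may depend on the sets and cut-off functions involved, but not on $v$.

The {\em rank} of a point $x_0\in\overline D$ is the dimension $k$ of the span of the normals of the defining half-spaces whose boundary contains $x_0$. The intersection $K\supseteq D$ of these half-spaces agrees with $D$ near $x_0$. In suitable coordinates $x=(y,z)\in\R^k\times\R^{d-k}$ centered at $x_0$, it is a cone $K=K_0\times\R^{d-k}$. We call it a {\em cone of rank $k$}. All points of $\overline K$ with $y\neq0$ have rank less than $k$.

The following estimates come from classical barrier arguments, which are given in the appendix.

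\begin{lemma}\label{lemma barrier}
\begin{enumerate}
\item If $x\in D$ and $v$ is a local solution in $(D,B_s(x))$, then
\[
|\nabla v(x)|\leq C(d)\big(s^{-1}\|v\|_{L^\infty(D\cap B_s(x))}+s\,\|f\|_{L^\infty(D\cap B_s(x))}\big).
\]
\item Let $v$ be a local solution in $(D,O)$ and $O'\Subset O$. Let $Z=\partial_e$ if $D+\R e=D$, or $Z=x\cdot\nabla$ if $D$ is a cone with vertex $0$. Then $Zv$ is a local solution in $(D,O')$, and $[Zv]_N\lesssim[v]_{N+1}$.
\item If $K$ is a cone of rank $k\geq2$, there is $\alpha\in(0,1)$ such that all local solutions in $(K,B_1)$ satisfy $|v(y,z)|\lesssim[v]_0\,|y|^{1+\alpha}$ on $K\cap B_{1/4}$.
\end{enumerate}
\end{lemma}

Fix $\varphi_0\in C_c^\infty(\{|y|<2\})$ with $\varphi_0=1$ for $|y|\leq1$, and let $\varphi(y)=\varphi_0(y)-\varphi_0(2y)$. The next proof follows the scheme of dyadic rescaling and induction over edges from the theory of corner domains \cite{Ko,Da}.

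\begin{lemma}\label{lemma local}
Let $D$ be a polyhedron and $\chi\in C_c^\infty(O)$. There is $N$ such that all local solutions in $(D,O)$ satisfy
\[
\|\chi v\|_{\A(D)}+\|\chi v\|_{\B(D\cap B_R)}\lesssim[v]_N.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: Set-up.} We prove the bound in $\A$ for all $D,O,\chi$ by induction on the largest rank $k$ of a point in $\overline D\cap\supp\chi$. Since $\A$ is an algebra, we can use a partition of unity. So it suffices to find a neighborhood $O'$ of each such point with $\|v\|_{\A(D\cap O')}\lesssim[v]_N$. Near points of rank $0$ or $1$ the boundary is absent or flat, and Schauder estimates provide a controlled extension in $C_c^{d+2}$.

Consider a point of rank $k\geq2$. After a change of coordinates and scale, it is the origin, $B_2\subseteq O$, and $D$ agrees with $K=K_0\times\R^{d-k}$ in $B_2$. By Lemma \ref{lemma barrier}, the derivatives $\partial_z^\gamma v$ with $|\gamma|\leq d+2$ are local solutions in $(K,B_1)$, and $|\partial_z^\gamma v|\lesssim[v]_{d+2}|y|^{1+\alpha}$ on $K\cap B_{1/4}$.

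{\bf Step 2: Slices.} Let $c=1/16$, $|z|\leq c$ and $0<s\leq c$. The function $V(x)=\partial_z^\gamma v((0,z)+sx)$ is a local solution in $(K,B_3)$. Its right hand side carries a factor $s^2$, so $[V]_{N'}\lesssim s^{1+\alpha}[v]_{N'+d+2}$ for each $N'$. We apply the induction hypothesis to $V$, with a fixed cut-off which vanishes near $\{y=0\}$ and restricts to $\varphi$ on $\R^k\times\{0\}$. Restricting to this subspace and undoing the scaling, which costs a factor $1/s$, we obtain
\[
\|\varphi(\cdot/s)\,\partial_z^\gamma v(\cdot,z)\|_{\A(K_0)}\lesssim s^\alpha[v]_N.
\]
Here $N$ and the constant do not depend on $s$ or $z$. Summation over $s=2^{-j}c$, $j\geq0$, gives
\begin{equation}\label{eq slices}
\|\varphi_0(\cdot/c)\,\partial_z^\gamma v(\cdot,z)\|_{\A(K_0)}\lesssim[v]_N\qquad\text{for }|z|\leq c,\quad|\gamma|\leq d+2.
\end{equation}

{\bf Step 3: The edge variables.} If $k=d$, this is the desired bound. Otherwise, take $\zeta\in C_c^\infty(\{|z|<c\})$ with $\zeta=1$ near $0$ and expand
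\[
\zeta(z)\,\varphi_0(y/c)\,v(y,z)=\sum_{n\in\mathbb Z^{d-k}}F_n(y)\,e^{in\cdot z}\qquad\text{for }z\in(-\pi,\pi)^{d-k}.
\]
Integration by parts in $z$ and \eqref{eq slices} show that $\|F_n\|_{\A(K_0)}\lesssim(1+|n|)^{-d-2}[v]_N$. As $\|e^{in\cdot z}\|_\A\leq1+|n|$, the series converges in $\A(K)$. This completes the induction.

{\bf Step 4: The Barron norm.} By splitting $\chi$ into finitely many pieces, we may assume that it is supported in a ball around some $x_0\in\overline D$ in which $D$ agrees with its cone $K$ at $x_0$. Let $E=(x-x_0)\cdot\nabla$. Then $(E+1)(E+2)(\chi v)=\sum_{j=0}^2\chi_jE^jv$ for smooth $\chi_j$ supported in $\supp\chi$. Each $E^jv$ is a local solution near $\supp\chi$ by Lemma \ref{lemma barrier}(2), so the sum is controlled in $\A(K)$. The claim follows from Lemma \ref{lemma dilation}(2), applied on the intersection of $K$ with a large ball.
\end{proof}

For $F\in C_c^\infty(\R^d)$, the function $\Hm F-F$ is a local solution in $(\Omega,B_R)$. Choosing $\chi=1$ on $\overline\Omega$ and treating $\chi F$ by Lemma \ref{lemma dilation}(2), we find that
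\begin{equation}\label{eq smooth data}
\|\Hm F\|_{\B(\Omega)}\lesssim\|F\|_{C^N}.
\end{equation}

\subsection{Polytopes}

The bound \eqref{eq smooth data} loses many derivatives. For ridge functions, the loss can be removed.

\begin{lemma}\label{lemma plane waves}
For all $\xi\in\R^d$, $\beta\in\R$ and $\delta\in(0,1]$ we have
\[
\|\Hm e_\xi\|_{\A(\Omega)}\lesssim1+|\xi|,\qquad\|\Hm[\Phi(\xi\cdot x+\beta)]\|_{\B(\Omega)}\lesssim1+|\xi|,\qquad\mathcal N(\delta)\lesssim1.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: Inclusion--exclusion.} For $S\subseteq I$ let
\[
\Omega_S=\{\ell_i>0\text{ for all }i\in S\},\qquad L_S=\{\ell_i=0\text{ for all }i\in S\}.
\]
Let $\Hm_S$ be the bounded harmonic extension to $\Omega_S$, with the convention $\Hm_\emptyset=0$. On $\Omega_S$ define
\[
V_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\Hm_T,\qquad\text{so that}\quad\Hm=\sum_{\emptyset\neq S\subseteq I}V_S\quad\text{on }\Omega
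\]
by M\"obius inversion. We prove the first two estimates for each $V_S$.

{\bf Step 2: Smoothing away from $L_S$.} Let $F$ be bounded and continuous on $\R^d$. For every $i\in S$, we can write $V_SF$ as a signed sum of the differences
\[
\Hm_{T\cup\{i\}}F-\Hm_TF,\qquad T\subseteq S\setminus\{i\}.
\]
Such a difference is harmonic in $\Omega_T\cap\{\ell_i>0\}$, vanishes on $\partial\Omega_T\cap\{\ell_i>0\}$ and is bounded by $2\|F\|_{L^\infty}$. It is therefore a local solution in $(\Omega_T,\{\ell_i>0\})$ with right hand side zero. The sets $\{\ell_i>0\}$ with $i\in S$ cover $\overline{\Omega_S}\setminus L_S$. A partition of unity and Lemma \ref{lemma local} give
\begin{equation}\label{eq smoothing}
\|\chi V_SF\|_{\A(\Omega_S)}+\|\chi V_SF\|_{\B(\Omega)}\leq C_\chi\|F\|_{L^\infty(\R^d)}\qquad\text{for }\chi\in C_c^\infty(\R^d\setminus L_S).
\end{equation}
If $L_S=\emptyset$, we take $\chi=1$ on $\overline\Omega$ and are done with this $S$.

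Otherwise, move the origin to a point of $L_S$ and enlarge $R$ accordingly. This only multiplies $e_\xi$ by a phase and shifts $\beta$. Now $\Omega_S=K=K_0\times\R^{d-k}$ with $L_S=\{y=0\}$, and all $\Omega_T$ with $T\subseteq S$ are invariant under dilations and under translations in $z$. By Lemma \ref{lemma barrier}(2), the bound \eqref{eq smoothing} also holds for $\nabla_zV_SF$.

{\bf Step 3: Plane waves.} Let $\xi'$ be the $z$-component of $\xi$. Translation invariance gives $V_Se_\xi(y,z)=e^{i\xi'\cdot z}W(y)$. We restrict \eqref{eq smoothing} and its analogue for $\nabla_z$ to $\{z=0\}$ and find that
\begin{equation}\label{eq annulus}
\|\varphi(y)\,V_Se_\xi\|_{\A(K)}\leq(1+|\xi'|)\,\|\varphi W\|_{\A(K_0)}\lesssim1\qquad\text{for all }\xi\in\R^d.
\end{equation}
If $|\xi|\leq1$, the functions $\Hm_Te_\xi-e_\xi$ are local solutions in $(\Omega_T,\R^d)$ with $[\,\cdot\,]_N\leq C_N$. Lemma \ref{lemma local} and restriction to $\{z=0\}$ yield in the same way
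\begin{equation}\label{eq core}
\|\varphi_0(y)\,V_Se_\xi\|_{\A(K)}\lesssim1\qquad\text{for }|\xi|\leq1.
\end{equation}
For general $\xi$, let $s_j=2^j/(1+|\xi|)$ and let $J\geq0$ be minimal with $s_J\geq R$. On $B_R$ we have $1=\varphi_0(y/s_0)+\sum_{j=1}^J\varphi(y/s_j)$. Dilation invariance means that $V_Se_\xi(sx)=V_Se_{s\xi}(x)$. So we can apply \eqref{eq core} to $s_0\xi$ and \eqref{eq annulus} to $s_j\xi$, and rescale:
\[
\|V_Se_\xi\|_{\A(K\cap B_R)}\lesssim\sum_{j=0}^J\max\{1,s_j^{-1}\}\lesssim1+|\xi|.
\]
This proves the first estimate.

{\bf Step 4: Ridge functions.} Dilation invariance also shows that $V_S[\Phi(\xi\cdot x+\beta)]=\mathcal D_\beta V_Se_\xi$. The second estimate thus follows from Lemma \ref{lemma dilation}(1) on $K\cap B_R$.

For the third, we write $\psi$ as a mixture of dilates of the Fej\'er kernel $\operatorname{Re}\Phi$, as in P\'olya's criterion. We have $\psi(s)=\int_0^\infty m(\theta)\cos(\theta s)\dd\theta$ for a Schwartz function $m$, and $m(\theta)=\int_\theta^\infty(a-\theta)m''(a)\dd a$. By Fubini's theorem, $\psi(s)=\int_0^\infty a^2m''(a)\operatorname{Re}\Phi(as)\dd a$. Hence
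\[
\mathcal N(\delta)\lesssim\delta\int_0^\infty a^2\,|m''(a)|\,(1+a/\delta)\dd a\lesssim1.\qedhere
\]
\end{proof}

Together with \eqref{eq smooth data} and \eqref{eq telescope}, this gives the central estimate
\begin{equation}\label{eq log}
\|\Hm g_\eta\|_{\B(\Omega)}\lesssim\|g\|_\B\,|\log\eta|\qquad\text{for all }g\in\B,\quad\eta\in(0,1/2).
\end{equation}

\subsection{Boundary values}

The function $\Hm g_\eta+g-g_\eta$ has the correct boundary values, but its Hessian is only a measure. To approximate in $W^{2,p}$, we first replace each neuron by a Barron function with the same trace whose singular set has codimension two.

\begin{lemma}\label{lemma extension}
Let $t=w\cdot x+b$ with $|w|=1$ and $|b|\leq R$. There are $G\in\B$ and a union $\Gamma$ of at most $2|I|$ affine subspaces of codimension two such that, with $r=\min\{1,\dist(\cdot,\Gamma)\}$,
\[
G=\sigma(t)\text{ on }\partial\Omega,\qquad\|G\|_\B\lesssim1,\qquad|D^kG|\lesssim r^{1-k}\text{ on }B_{R+1}\setminus\Gamma\text{ for }k=2,3.
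\]
The constants do not depend on $t$.
\end{lemma}

\begin{proof}
{\bf Step 1: The singular set.} For affine functions let $\|a\|=|\nabla a|+|a(0)|$. Choose $c>0$ with $\|\ell_i\pm\ell_j\|\geq2c$ for $i\neq j$. Then $\|t\pm\ell_j\|\geq c$ for both signs and all but at most one index $j$. We label the facets so that this holds for all $j\neq1$.

Let $(a,a')$ be one of the pairs $(t,\ell_j)$ or $(\ell_1,\ell_j)$ with $j\neq1$. If $|\nabla a\pm\nabla a'|\geq c/(2R+4)$ for both signs, we include $\{a=a'=0\}$ in $\Gamma$. The distance to this subspace is $\lesssim|a|+|a'|$. In the opposite case, $|a\pm a'|\geq c/2$ on $B_{R+1}$ for one of the signs. Either way,
\begin{equation}\label{eq separated}
|t|+|\ell_j|\gtrsim r,\qquad|\ell_1|+|\ell_j|\gtrsim r\qquad\text{on }B_{R+1}\text{ for }j\neq1.
\end{equation}
Let $\tau=t-(w\cdot\nabla\ell_1)\ell_1$ and $\kappa=|\nabla\tau|\in[0,1]$. If $\kappa>0$, we also include $\{\tau=\ell_1=0\}$ in $\Gamma$. Since $\nabla\tau\perp\nabla\ell_1$, we have $\tau^2+\kappa^2\ell_1^2\geq\kappa^2r^2$.

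{\bf Step 2: Construction.} For $Q\geq0$ define, with $0/0=0$,
\begin{equation}\label{eq G}
\mathcal G(x,Q)=\sqrt{t^2+Q}+\sqrt{\tau^2+\kappa^2\ell_1^2}-\sqrt{\tau^2+\kappa^2\ell_1^2+\kappa^2Q}-\int_\kappa^1\frac{Q\dd\lambda}{\sqrt{\tau^2/\lambda^2+\ell_1^2+Q}}.
\end{equation}
Clearly $\mathcal G(x,0)=|t|$. If $\ell_1(x)=0$, then $\tau=t$ and the integral equals $\sqrt{t^2+Q}-\sqrt{t^2+\kappa^2Q}$, so again $\mathcal G(x,Q)=|t|$. We combine these functions in a Boolean sum, as in blending interpolation \cite{Go}:
\[
G=\frac t2+\frac12\sum_{\emptyset\neq S\subseteq I\setminus\{1\}}(-1)^{|S|+1}\,\mathcal G\Big(x,\sum_{j\in S}\ell_j^2\Big).
\]
On $\{\ell_1=0\}$ the sum equals $|t|$, because the signs add up to one. On $\{\ell_j=0\}$ with $j\neq1$, the terms for $S$ and $S\cup\{j\}$ cancel whenever $j\notin S\neq\emptyset$. Only the term for $\{j\}$ remains, and it equals $|t|$. Hence $G=\sigma(t)$ on $\partial\Omega$.

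{\bf Step 3: Estimates.} For $Q=\sum_{j\in S}\ell_j^2$, the three roots and the integrand in \eqref{eq G} are finite sums of functions $\phi\circ X$. Here $\phi(X)$ is $|X|$ or $X_j^2/|X|$, and $X$ is an affine map with $|DX|\lesssim1$ and $\phi(X(0))\lesssim1$. For the integrand, this uses $|\nabla\tau|/\lambda\leq1$ and $X_j^2/|X|\leq|X_j|$. If $Y$ is a standard Gaussian vector, then
\[
|X|=\sqrt{\pi/2}\;\E\,|Y\cdot X|,\qquad X_j^2/|X|=\sqrt{\pi/2}\;\E\big[(Y_j^2-1)\,|Y\cdot X|\big].
\]
The second identity follows from the first by differentiating in the standard deviation of $Y_j$. For affine $a$, the function $|a|-|a(0)|$ has norm $\lesssim|\nabla a|$ in $\B(B_{R+1})$, since either $|a(0)|\leq(R+1)|\nabla a|$ or the function is linear on $B_{R+1}$. Therefore $\|\phi\circ X\|_{\B(B_{R+1})}\lesssim|DX|+\phi(X(0))\lesssim1$. After redefining $G$ outside $B_{R+1}$, we have $\|G\|_\B\lesssim1$.

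By homogeneity, $|D^k(\phi\circ X)|\lesssim|DX|^k|X|^{1-k}$. For the first root and the integrand, $|X|\gtrsim r$ by \eqref{eq separated}. The other two roots are constant if $\kappa=0$. If $\kappa>0$, they satisfy $|DX|\lesssim\kappa$ and $|X|\geq\kappa r$. The derivative bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
{\bf Step 1: A single neuron.} Let $g=\sigma(t)$, $G$ and $r$ be as in Lemma \ref{lemma extension}, so that $u^*=\Hm G$. With $\eta=\eps^4$ define
\[
\tilde u_\eps=\Hm G_\eta,\qquad e=G-G_\eta,\qquad u_\eps=\tilde u_\eps+e.
\]
Then $\tilde u_\eps$ is harmonic, $u_\eps=g$ on $\partial\Omega$, and both have Barron norm $\lesssim|\log\eps|$ by \eqref{eq log}. The errors are
\[
u^*-\tilde u_\eps=\Hm e,\qquad u^*-u_\eps=\Hm e-e.
\]
They are uniformly $\lesssim\eta$ by the maximum principle. For $\delta\leq1$ and $k=1,2$, we have on $\overline\Omega\setminus\Gamma$
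\begin{equation}\label{eq pointwise}
|D^2G_\delta|\lesssim(r+\delta)^{-1},\qquad|D^k(G-G_\delta)|\lesssim r^{1-k}\min\{1,\delta/r\}.
\end{equation}
Where $r>2\delta$, this follows from the bounds on $D^2G$ and $D^3G$ in $B_\delta(x)$. Where $r\leq2\delta$, it follows from $|D^kG_\delta|\lesssim\delta^{1-k}\Lip(G)$ and $|D^kG|\lesssim r^{1-k}$. Finally, for $s\leq1$ the set $\overline\Omega\cap\{r\leq s\}$ is covered by $O(s^{2-d})$ balls of radius $s$. So it has volume $\lesssim s^2$, and its intersection with $\partial\Omega$ has area $\lesssim s$.

{\bf Step 2: Second derivatives.} As $\Gamma$ has codimension two, $G\in W^{2,p}(\Omega)$ for $p<2$. For $p\in[3/2,2)$, \eqref{eq pointwise} gives
\[
\int_\Omega|D^2e|^p\dd x\lesssim\int_0^\eta s^{1-p}\dd s+\eta^p\int_\eta^1s^{1-2p}\dd s\lesssim\frac{\eta^{2-p}}{2-p},\qquad\int_\Omega|D^2G_\eta|^2\dd x\lesssim|\log\eta|.
\]
By \eqref{eq fromm}, the same bounds hold for $\Hm e$ and $\Hm G_\eta$. For $p<3/2$, H\"older's inequality bounds the Hessians of the errors in $L^p$ by $C\eta^{1/3}\leq C\eps^{(2-p)/p}$.

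{\bf Step 3: First derivatives.} We have $\Hm e-e=\sum_\delta v_\delta$, where $\delta$ runs over $2^{-j}\eta$ with $j\geq0$ and $v_\delta=(\Hm-1)(G_{\delta/2}-G_\delta)$. The function $v_\delta$ vanishes on $\partial\Omega$ and satisfies $|v_\delta|\lesssim\delta$. By \eqref{eq pointwise}, $|\Delta v_\delta|\lesssim\min\{1/\delta,\delta/r^2\}$. Lemma \ref{lemma barrier}(1) with $s=\delta$ and with $s=r(x)/2$ shows that
\[
|\nabla v_\delta|\lesssim\min\{1,\delta/r\}\leq(\delta/r)^{\frac1{2q}}.
\]
Summing the geometric series and using \eqref{eq pointwise} for $\nabla e$, we obtain $|\nabla\Hm e|+|\nabla e|\lesssim q\,(\eta/r)^{1/(2q)}$. This bound passes to the traces on $\partial\Omega\setminus\Gamma$. The integrals of $r^{-1/2}$ over $\Omega$ and $\partial\Omega$ are $\lesssim1$, so both $L^q$-norms are $\lesssim q\,\eta^{1/(2q)}=q\,\eps^{2/q}$.

{\bf Step 4: General data.} By discretizing a representing measure, we write $g\in\B$ as a uniform limit on $\overline\Omega$ of finite sums $g^m=a^m+\sum_ic_i^m\sigma(t_i^m)$. Here $a^m$ is affine, the $t_i^m$ are as in Lemma \ref{lemma extension}, and $\|a^m\|_\B+\sum_i|c_i^m|\lesssim\|g\|_\B$. Affine functions are their own approximants, so the second claim holds for $g^m$ by linearity. We have $\Hm g^m\to u^*$ uniformly. Along a subsequence, the approximants converge uniformly on $\overline\Omega$ to Barron functions with the same norm bound. The errors converge weakly in $W^{2,3/2}(\Omega)$, and hence the traces of their gradients converge weakly as well. All estimates are preserved by lower semi-continuity. This proves the second claim. The first follows by writing $u^*=\tilde u_{1/4}+(u^*-\tilde u_{1/4})$.

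{\bf Step 5: The lower bound.} Choose coordinates such that $\Omega$ agrees with $\{x_d>0\}$ near $0$, and let $g=\sigma(x_1)$. By Schwarz reflection, $u^*-P(x_1,x_d)$ is smooth up to the boundary near $0$. So \eqref{eq P} shows that $u^*$ is neither Lipschitz nor in $H^2$. It also shows that for a small fixed $c$ and all small $s$,
\[
u^*(x+se_d)-u^*(x)\geq\frac s\pi|\log s|-Cs\qquad\text{for }x\in(0,s)\times(0,c)^{d-2}\times(0,s).
\]
If $\|v-u^*\|_{L^1(\Omega)}\leq\eps$, averaging over this box gives $s\Lip(v)\geq\frac s\pi|\log s|-Cs-C\eps s^{-2}$. The choice $s=\eps^{1/3}$ proves the third claim for small $\eps$. For the remaining $\eps$ we enlarge $C(\Omega)$.

{\bf Step 6: The fourth claim.} The bound in $\B(\Omega)$ is \eqref{eq smooth data}. If $F=\int e_\xi\dd\mu$, then $\Hm F=\int\Hm e_\xi\dd\mu$, and the bound in $\A(\Omega)$ follows from Lemma \ref{lemma plane waves}.
\end{proof}

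\section{Proof of Theorem \ref{theorem smooth}: Smooth domains}\label{section smooth}

\subsection{The upper bound}

At resolution $\delta$, a smooth boundary looks flat on caps of diameter $\sqrt\delta$. This scale is familiar from the analysis of Fourier integral operators \cite{SSS}. The following lemma, proved in the appendix, handles one rescaled cap.

\begin{lemma}\label{lemma cap}
Let $\Theta\in C^\infty(\overline{B_8};\R^d)$, $\chi\in C_c^\infty(B_1)$ and $|a|\leq4$. Let $y=x+\Lambda^{-1}\Theta(x)$ with $\Lambda\geq\Lambda_0$. Assume that $u$ is harmonic in $\{x\in B_8:y_d>0\}$ and smooth up to $\{y_d=0\}$, that $|u|\leq\|\psi\|_{L^\infty}$, and that
\[
u=\psi(\Lambda(y_1-a))\qquad\text{on }\{y_d=0\}.
\]
Then $\chi u$ has an extension $F\in C_c^2(\R^d)$ with $\|(E+1)(E+2)F\|_\A\leq C\Lambda$, where $E=(x-ae_1)\cdot\nabla_x$. The constants $\Lambda_0$ and $C$ depend only on $d$, $\psi$ and bounds for finitely many derivatives of $\Theta$ and $\chi$.
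\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem smooth}, first claim]
We show that
\begin{equation}\label{eq N smooth}
\mathcal N(\delta)\lesssim\delta^{1-d/2}\qquad\text{for }\delta\leq1.
\end{equation}
Schauder estimates and Lemma \ref{lemma dilation} give \eqref{eq smooth data} for smooth $\Omega$. So \eqref{eq telescope} and \eqref{eq N smooth} imply $\|\Hm g_\eps\|_{\B(\Omega)}\lesssim\omega_d(\eps)\|g\|_\B$. The claim then holds with $\tilde u_\eps=\Hm g_\eps$ and $u_\eps=\Hm g_\eps+g-g_\eps$.

By \eqref{eq smooth data}, we may assume that $h=\sqrt\delta$ is small. Let $u=\Hm[\psi(t/\delta)]$. This function is smooth on $\overline\Omega$ and bounded by $\|\psi\|_{L^\infty}$. We need to prove that $\|u\|_{\B(\Omega)}\lesssim h^{-d}$.

{\bf Step 1: The interior.} We use a Whitney partition of unity on $\overline\Omega$, stopped at scale $h$. It consists of two kinds of functions, each of which is uniformly smooth at its own scale:
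\begin{itemize}
\item for each dyadic $s$ with $h\lesssim s\leq1$, at most $Cs^{1-d}$ functions supported in balls $B_s(x_0)$ with $B_{2s}(x_0)\subseteq\Omega$;
\item at most $Ch^{1-d}$ functions $\chi_p$ supported in $B_h(p)$, where $p$ runs over a maximal $h/4$-separated subset of $\partial\Omega$.
\end{itemize}
By interior estimates and \eqref{eq bump}, the first kind contributes $\lesssim\sum_ss^{1-d}s^{-1}\lesssim h^{-d}$ to the norm of $u$.

{\bf Step 2: One cap.} Let $\kappa_p=|\nabla_{\partial\Omega}t(p)|$ and $\Lambda=\kappa_p/h$. We center the coordinates at $p$ and rotate them so that $e_d$ is the inner normal and $w=\kappa_pe_1+w_de_d$. Then we magnify by $1/h$. In $B_8$, the rescaled domain is $\{x_d>hf(x')\}$, where $x'=(x_1,\dots,x_{d-1})$ and each derivative of $f$, including $f$ itself, is bounded uniformly in $p$ and $h$. The boundary values are
\[
\psi\big(t(p)/\delta+\Lambda x_1+w_df(x')\big).
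\]
Fix a large $\Lambda_0$. Call $p$ {\em active} if $\Lambda\geq\Lambda_0$ and the boundary values do not vanish identically in $B_3$. If $p$ is not active, the boundary values are uniformly smooth in $B_3$. Schauder estimates and \eqref{eq bump} then give $\|\chi_pu\|_{\B(\Omega)}\lesssim1/h$. Together, these caps contribute $\lesssim h^{-d}$.

If $p$ is active, let $\Theta=f(x')(w_de_1-\kappa_pe_d)$ and $a=-t(p)/(\delta\Lambda)$. In the coordinates $y=x+\Lambda^{-1}\Theta$, the domain is $\{y_d>0\}$ and $t/\delta=\Lambda(y_1-a)$ on its boundary. Since $|y_1-a|\leq2/\Lambda$ at some point of $B_3$, we have $|a|\leq4$. We apply Lemma \ref{lemma cap}, undo the scaling and use Lemma \ref{lemma dilation}(2) to find that
\begin{equation}\label{eq active}
\|\chi_pu\|_{\B(\Omega)}\lesssim\Lambda/h=\kappa_p\,h^{-2}.
\end{equation}

{\bf Step 3: Summation.} Integration by parts on the closed manifold $\partial\Omega$ gives
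\[
\int_{\partial\Omega}\frac{\delta\,|\nabla_{\partial\Omega}t|^2}{\delta^2+t^2}=-\int_{\partial\Omega}\arctan(t/\delta)\,\Delta_{\partial\Omega}t\lesssim1.
\]
For active $p$, consider the part of $\partial\Omega\cap B_{8h}(p)$ where $|y_1-a|\leq1/\Lambda$. It has area $\gtrsim h^{d-1}/\Lambda=h^d/\kappa_p$. On it, $|t|\leq\delta$ and $|\nabla_{\partial\Omega}t|\geq\kappa_p-Ch\geq\kappa_p/2$. So it contributes $\gtrsim\kappa_ph^{d-2}$ to the integral. The balls $B_{8h}(p)$ have bounded overlap, and hence $\sum_{p\text{ active}}\kappa_p\lesssim h^{2-d}$. By \eqref{eq active}, the active caps also contribute $\lesssim h^{-d}$.
\end{proof}

\subsection{The lower bound}

The solution is singular where the kink of the neuron meets $\partial\Omega$. Averaging along this curved set makes every Barron function smoother, but leaves the singularity of $u^*$ intact.

\begin{proof}[Proof of Theorem \ref{theorem smooth}, second claim]
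{\bf Step 1: Geometry.} Take a boundary point at which $\partial\Omega$ touches an enclosing sphere. We choose it as the origin, with inner normal $e_d$. Then $x_d\geq c|x|^2$ on $\overline\Omega$, and near $0$ the boundary is the graph of a function with positive definite Hessian. Let $g=\sigma(x_1)$, and let $\Gamma$ be the intersection of $\partial\Omega\cap\{x_1=0\}$ with a small ball around $0$.

For $y\in\Gamma$ with inner normal $n_y$, let $\ell_y(x)=n_y\cdot(x-y)$. Then $\ell_y>0$ on $\Omega$. Near $0$ this follows from convexity, and elsewhere from $x_d\geq c|x|^2$. Write $x_1=\kappa_y\tau_y+(e_1\cdot n_y)\ell_y$, where $\kappa_y\geq1/2$ and $\tau_y$ is affine with a unit gradient orthogonal to $n_y$. Note that $\tau_y(y)=0$.

{\bf Step 2: Local expansion.} The function $P_y=\kappa_yP(\tau_y,\ell_y)$ is harmonic in $\Omega$, and
\[
|g-P_y|\lesssim\ell_y^{3/4}\lesssim|x-y|^{3/2}\qquad\text{on }\partial\Omega.
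\]
Using a dyadic partition of unity around $y$, we write $u^*-P_y=\sum_sv_{y,s}$ with dyadic $s\lesssim1$. Here $v_{y,s}$ is harmonic, $|v_{y,s}|\lesssim s^{3/2}$, and $v_{y,s}=0$ on $\partial\Omega\cap B_{s/2}(y)$. Rescaled Schauder estimates give
\begin{equation}\label{eq remainder}
|D^jv_{y,s}|\lesssim s^{3/2-j}\qquad\text{on }\Omega\cap B_{cs}(y),\quad j=1,2,
\end{equation}
uniformly in $y$ and $s$.

If $d=2$, it follows that $|u^*(\eps e_2)-P(0,\eps)|\lesssim\sum_s\min\{s^{3/2},\eps s^{1/2}\}\lesssim\eps$. Since $P(0,\eps)=\frac\eps\pi|\log\eps|$ and $u^*(0)=0$, every $v$ with $\|v-u^*\|_{L^\infty(\Omega)}\leq\eps$ has $\Lip(v)\geq\frac1\pi|\log\eps|-C$. From now on let $d\geq3$.

{\bf Step 3: A test functional.} Let $\nu$ be a probability measure on $\Gamma$ with smooth compactly supported density. For small $\delta$, we average a finite difference of order $d$:
\[
J_\delta(F)=\int_\Gamma D_\delta F(y)\dd\nu(y),\qquad D_\delta F(y)=\sum_{j=0}^d(-1)^{d-j}\binom djF(y+j\delta e_d).
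\]
The operator $D_\delta$ annihilates affine functions. By \eqref{eq P},
\[
D_\delta P_y(y)=-\frac{\kappa_y\,(n_y\cdot e_d)}\pi\,c_d\,\delta,\qquad c_d=\sum_{j=1}^d(-1)^{d-j}\binom dj\,j\log j.
\]
The constant $c_d$ is non-zero, because the $d$-th derivative of $s\log s$ has a fixed sign on $(0,\infty)$. By \eqref{eq remainder}, $|D_\delta(u^*-P_y)(y)|\lesssim\sum_s\min\{s^{3/2},\delta^2s^{-1/2}\}\lesssim\delta^{3/2}$. Hence there is $c_0>0$ with $|J_\delta(u^*)|\geq c_0\delta$ for all small $\delta$.

{\bf Step 4: Barron functions.} The set $\Gamma$ is a hypersurface of non-vanishing Gaussian curvature in $\{x_1=0\}\cong\R^{d-1}$. By \cite[Chapter VIII, Section 3.1, Theorem 1]{St}, we have $|\hat\nu(\xi)|\lesssim|\xi|^{-(d-2)/2}$ for $\xi\in\{x_1=0\}$. The functional $J_\delta$ only uses values in this hyperplane. There, a neuron with parameters in $S^d$ is either constant or of the form $\lambda\,\sigma(t)$ with $0<\lambda\leq1$, $|w|=1$ and $w_1=0$. From the identity
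\[
\sigma(t)=\frac t2+\frac1\pi\int_0^\infty\frac{1-\cos(st)}{s^2}\dd s
\]
we obtain
\[
|J_\delta(\sigma(t))|\leq\frac1\pi\int_0^\infty\frac{|e^{is\delta w_d}-1|^d\,|\hat\nu(sw)|}{s^2}\dd s\lesssim\int_0^\infty\min\{1,s\delta\}^d\,s^{-1-d/2}\dd s\lesssim\delta^{d/2}.
\]
So $|J_\delta(v)|\lesssim\delta^{d/2}\|v\|_\B$ for all $v\in\B$. If $\|v-u^*\|_{L^\infty(\Omega)}\leq\eps$, then
\[
c_0\delta\leq|J_\delta(u^*)|\leq2^d\eps+C\delta^{d/2}\|v\|_\B.
\]
The choice $\delta=2^{d+1}\eps/c_0$ gives $\|v\|_\B\gtrsim\eps^{1-d/2}$.
\end{proof}

\section{Discussion: Corners, curvature and neural PDE solvers}\label{section discussion}

Convex edges and vertices cost no more than the logarithm which is already present on a half-space. Curvature, in contrast, leads to an exponent which grows linearly with the dimension.

{\bf Benchmark problems.} Let $U=0$. On a convex polytope, Theorem \ref{theorem main} with $\eps=1/m$ and Maurey's sampling lemma \cite[Lemma 1]{Ba} give networks with $m$ neurons, Barron norm $\lesssim M\log m$ and $H^1$-error $\lesssim M\log m/\sqrt m$. On a ball in dimension $d\geq3$, shallow networks of any width with Barron norm at most $A$ have uniform error $\gtrsim A^{-2/(d-2)}$ as $A\to\infty$, for suitable single neuron data. For shallow solvers with weight decay, the cube and the ball are therefore quite different test cases.

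{\bf Non-convex polygons.} Convexity cannot be dropped from Theorem \ref{theorem main}. Let $\Omega\subseteq\R^2$ be a connected polygon which agrees with a sector $\{|\theta|<\omega/2\}$ of opening $\omega\in(\pi,2\pi)$ near $0$, in polar coordinates $(\varrho,\theta)$. Let $g=\sigma(x_1-b)$ with small $b>0$. Then $u^*>0$ in $\Omega$. Hopf's lemma and the maximum principle give $u^*\geq c\varrho^{\pi/\omega}\cos(\pi\theta/\omega)$ near $0$, while $u^*(0)=0$. Comparing values at distance $C\eps^{\omega/\pi}$ shows that uniform accuracy $\eps$ requires $\Lip(v)\gtrsim\eps^{1-\omega/\pi}$.

{\bf Limitations.} The rates are sharp in $\eps$ for each fixed domain. We have not tracked the dependence of the constants on $d$. The proof of Theorem \ref{theorem main} sums over all sets of facets, so it does not give polynomial dependence even for the cube. The lower bounds concern the size of the weights and not the number of neurons. On smooth domains, we have identified the optimal rate only for uniform approximation.

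\appendix

\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{lemma barrier}]
We may assume that $v$ is real.

{\bf First claim.} By scaling, let $s=1$ and $|v|,|f|\leq1$ on $D\cap B_1(x)$. If $\delta=\dist(x,\partial D)\geq1/4$, the interior gradient estimate applies. Otherwise, let $x_*$ be a nearest boundary point. By convexity there is an affine function $\ell$ of unit gradient with $\ell(x_*)=0$ and $\ell>0$ on $D$. On $D\cap B_{1/2}(x_*)$, the function
\[
\Psi=4\,|\cdot-x_*|^2+(4d+1)(\ell-\ell^2)
\]
is non-negative, satisfies $\Delta\Psi=-2$, and is at least $1$ on the spherical part of the boundary. So $|v|\leq\Psi$ there, and in particular $|v|\leq C(d)\delta$ on $B_\delta(x)$. The interior gradient estimate on $B_\delta(x)$ gives the claim.

{\bf Second claim.} Consider the quotients $(v(x+se)-v(x))/s$ or $(v((1+s)x)-v(x))/s$ for small $s$, on a set $O''$ with $O'\Subset O''\Subset O$. They are local solutions in $(D,O'')$. By the first claim, they are bounded by $C[v]_0$, and their right hand sides are bounded by $C[v]_1$. By the first claim again, they are locally Lipschitz up to $\partial D$, uniformly in $s$. So their limit $Zv$ is continuous up to $\partial D\cap O'$ and vanishes there. Its Laplacian is $\partial_ef$ or $x\cdot\nabla f+2f$, respectively.

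{\bf Third claim.} Two of the half-spaces defining $K$ have linearly independent normals. They form a wedge $\{|\theta|<\omega/2\}\supseteq K$ with $\omega<\pi$, where $(\varrho,\theta)$ are polar coordinates in a plane in $\R^k$ and $\varrho\leq|y|$. Choose $1<1+\alpha<\beta<\min\{2,\pi/\omega\}$. Given $(y,z)\in K\cap B_{1/4}$, let $x_*=(0,z)$ and
\[
\Psi=A\varrho^{1+\alpha}\cos(\beta\theta)+4\,|\cdot-x_*|^2.
\]
On $K\cap B_{1/2}(x_*)$ we have $\varrho\leq1$ and $\cos(\beta\theta)\geq\cos(\beta\omega/2)>0$. For large $A$ it follows that
\[
\Delta\Psi=-A\big(\beta^2-(1+\alpha)^2\big)\varrho^{\alpha-1}\cos(\beta\theta)+8d\leq-1.
\]
As before, $|v|\leq[v]_0\Psi$ on this set, and $\Psi(y,z)\lesssim|y|^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma cap}]
For large $\Lambda_0$, the map $x\mapsto y$ is a diffeomorphism close to the identity, with uniform bounds on its derivatives and those of its inverse. In the new variables, $\chi$ is supported in $B_2$ and $\operatorname{div}(A\nabla u)=0$ in $B_4^+=B_4\cap\{y_d>0\}$, where $A$ is uniformly smooth and elliptic. Consider the vector fields
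\[
\partial_2,\ \dots,\ \partial_{d-1},\quad\Lambda^{-1}\partial_1,\quad(y-ae_1)\cdot\nabla\qquad\text{and}\qquad Z_0=\Lambda^{-1}\partial_d.
\]
All but $Z_0$ are tangential to $\{y_d=0\}$. We write $Z^\gamma$ for a product of $|\gamma|$ tangential fields. The commutator of any of the fields with $\partial_j$ is $0$ or $-\partial_j$. We claim that
\begin{equation}\label{eq conormal}
\|Z_0^nZ^\gamma u\|_{H^1(B_2^+)}\leq C_{n,\gamma}\qquad\text{uniformly in }\Lambda.
\end{equation}

{\bf Step 1: Tangential derivatives.} Let $u_0=\psi(\Lambda(y_1-a))\,\zeta(\Lambda y_d)$ with $\zeta\in C_c^\infty(\R)$ and $\zeta(0)=1$. Each $Z^\gamma u_0$ has the form $\phi(\Lambda(y_1-a),\Lambda y_d)$ for a fixed $\phi\in C_c^\infty(\R^2)$. The Dirichlet energy is scale-invariant in two dimensions, so $\|Z^\gamma u_0\|_{H^1(B_4)}\lesssim1$. Differentiating the equation gives
\[
\operatorname{div}(A\nabla Z^\gamma u)=\operatorname{div}\sum_{|\gamma'|<|\gamma|}A_{\gamma'}\nabla Z^{\gamma'}u
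\]
with uniformly bounded matrices $A_{\gamma'}$. The function $Z^\gamma(u-u_0)$ vanishes on $\{y_d=0\}$, so we can test with its product with the square of a cut-off. For $2\leq s<s'\leq4$ this yields the Caccioppoli inequality
\[
\|\nabla Z^\gamma u\|_{L^2(B_s^+)}\lesssim1+\|Z^\gamma u\|_{L^2(B_{s'}^+)}+\sum_{|\gamma'|<|\gamma|}\|\nabla Z^{\gamma'}u\|_{L^2(B_{s'}^+)}.
\]
The middle term is bounded by assumption if $|\gamma|=0$, and by the last term otherwise. Induction on $|\gamma|$ proves \eqref{eq conormal} for $n=0$.

{\bf Step 2: Normal derivatives.} We use induction on $n$. For $j<d$, the function $\partial_jZ_0^nZ^\gamma u=\partial_dZ_0^{n-1}(\Lambda^{-1}\partial_j)Z^\gamma u$ is controlled by the induction hypothesis, and so is $Z_0^nZ^\gamma u$ itself. For $j=d$, we solve the equation for the second normal derivative:
\[
\partial_dZ_0u=\sum_{j<d}b_j\cdot\nabla(\Lambda^{-1}\partial_ju)+b\cdot\nabla u,
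\]
with uniformly smooth $b_j$ and $b$. Applying $Z_0^{n-1}Z^{\gamma'}$ for $|\gamma'|\leq|\gamma|$ and commuting, we express $\partial_dZ_0^nZ^\gamma u$ through terms $\nabla Z_0^mZ^{\gamma''}u$ with $m<n$. This proves \eqref{eq conormal}.

{\bf Step 3: Extension.} Extend $\chi u$ to $y_d<0$ by $F(y',y_d)=\sum_{j=1}^{d+4}c_j(\chi u)(y',-jy_d)$, where $\sum_jc_j(-j)^m=1$ for $0\leq m\leq d+3$. Then $F\in C_c^{d+3}(B_2)$. Each reflection commutes with the tangential fields and multiplies $Z_0$ by a constant. So every product of at most $d+2$ of the fields, applied to $F$, is bounded in $H^1(\R^d)$.

The same is true for the corresponding fields in the variable $x$. Indeed, $x=y-\Lambda^{-1}\Theta$ and $\partial_{x_j}=\partial_{y_j}+\sum_i(\partial_j\Theta_i)\Lambda^{-1}\partial_{y_i}$, so these are combinations of the fields in $y$ with uniformly smooth coefficients. Let $F'=(E+1)(E+2)F$, as a function of $x$, and let
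\[
W(\xi)=\big(1+|\xi_2|+\dots+|\xi_{d-1}|+(|\xi_1|+|\xi_d|)/\Lambda\big)^d.
\]
By Plancherel's theorem, $\|(1+|\xi|)\,W\,\widehat{F'}\|_{L^2}\lesssim1$. Since $\|1/W\|_{L^2}=C\Lambda$, the Cauchy--Schwarz inequality gives $\|F'\|_\A\lesssim\Lambda$.
\end{proof}

\end{document}
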